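\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[letterpaper,margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ex}{\mathbb{E}}

\title{Asymptotically optimal packings of dijoins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Woodall conjectured that a digraph whose smallest dicut has $\tau$ arcs contains $\tau$ disjoint dijoins. We show that every simple acyclic digraph on $n$ vertices with $\tau\gg \sqrt{n}\,\log^{5/2}n$ contains $(1-o(1))\tau$ disjoint dijoins. No connectivity assumption is needed, and directed cycles may be allowed if $\sqrt n$ is replaced by $n^{2/3}$. The same conclusion holds for every digraph whose underlying graph has at least polylogarithmic edge-connectivity. These results remain true in the presence of arcs of weight $0$, so the Edmonds-Giles conjecture, which is false in general, also holds asymptotically in these ranges.
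\end{abstract}

\section{Introduction}

Let $D=(V,A)$ be a digraph on $n$ vertices that is not strongly connected. A \emph{shore} is a nonempty set $U\subsetneq V$ that no arc enters, and the set $\delta^+(U)$ of arcs leaving a shore is a \emph{dicut}. A \emph{dijoin} is a set of arcs meeting every dicut. Given $w\in\{0,1\}^A$, we call $(D,w)$ a \emph{weighted digraph} and write $A_1$ for its set of weight-$1$ arcs; larger weights are represented by parallel arcs. Let $\tau$ be the minimum weight of a dicut, and let $\nu$ be the maximum number of disjoint dijoins contained in $A_1$. Clearly $\nu\leq\tau$. We say that $(D,w)$ is \emph{simple} if no two arcs of $A_1$ have the same tail and the same head. Our main result is the following.

\begin{theorem}\label{thm:simple}
There is an absolute constant $K$ with the following property. Let $0<\varepsilon<1$, and let $(D,w)$ be a simple weighted digraph. Put $\alpha\coloneqq 1/2$ if $D$ is acyclic, and $\alpha\coloneqq 2/3$ otherwise. If $\tau\geq K\varepsilon^{-6}n^{\alpha}\ln^{5/2}n$, then $\nu\geq(1-\varepsilon)\tau$.
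\end{theorem}

In additive form, every simple acyclic weighted digraph satisfies
\[
\nu\geq\tau-O\big(\tau^{5/6}\,n^{1/12}\ln^{5/12}n\big).
\]

The background to this theorem is Woodall's conjecture~\cite{Woodall}, which states that $\nu=\tau$ when all arcs have weight $1$. Edmonds and Giles~\cite{EG} conjectured the same for all weights, and Schrijver~\cite{Schrijver80} found a counterexample. Equality does hold for all weights when every source reaches every sink~\cite{FY,Schrijver82}, and when the underlying graph is series-parallel~\cite{LW} or chordal~\cite{CLRchordal}.

For general digraphs, the bounds in the literature lose a constant factor. Cornu\'ejols, Liu and Ravi~\cite{CLR} proved $\nu\geq\lfloor\tau/6\rfloor$ in the unweighted case. Very recently, Bang-Jensen, Jian, Lu and Wang~\cite{BJLW} showed that a $3j$-arc-strong digraph, possibly with parallel arcs, has $j$ arc-disjoint strongly connected spanning subdigraphs. This gives $\nu\geq\lfloor\tau/3\rfloor$ for all weights: apply their result to $\tau$ copies of $A$ together with one reversed copy of $A_1$. In its range, Theorem~\ref{thm:simple} replaces these factors by the optimal constant $1$.

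Another line of work assumes that the underlying undirected graph $G$ of $(V,A_1)$ is well connected. Chudnovsky, Edwards, Kim, Scott and Seymour (\cite{CEKSS}, Conjecture 1.5) proposed that $\nu=\tau$ whenever $G$ is connected. Abdi, Dalirrooyfard and Neuwohner~\cite{ADN} proved this for $\tau=2$ using submodular flows, and their paper is the starting point of ours. For larger $\tau$ and unit weights, one has $\nu\geq\lfloor\tau p/(2p+1)\rfloor$ if $G$ is $6p$-edge-connected~\cite{CLR}, a bound that stays below $\tau/2$. M\'esz\'aros~\cite{Meszaros} obtained $\nu=\tau$ for prime powers $\tau$, under a condition that requires $\tau-1$ disjoint spanning trees.

We deduce Theorem~\ref{thm:simple} from a result of this second kind, which asks for much less connectivity, and only around the sources and sinks. Call a nonempty set $P\subseteq V$ a \emph{$\lambda$-block} if $G[P]$ is $\lambda$-edge-connected. A single vertex is a $\lambda$-block for every $\lambda$. An \emph{end component} of $D$ is a strong component that no arc enters or that no arc leaves.

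\begin{theorem}\label{thm:blocks}
Let $0<\varepsilon<1$, let $(D,w)$ be a weighted digraph, and put $L\coloneqq\ln(n+|A_1|)$. Let $P_1,\dots,P_k$ be disjoint $\lambda$-blocks whose union meets every end component of $D$. If
\[
\lambda\geq 10^6\varepsilon^{-6}L^3
\qquad\text{and}\qquad
\tau\geq 10^6\varepsilon^{-6}L^2\,(k+L/\varepsilon),
\]
then $\nu\geq(1-\varepsilon)\tau$.
\end{theorem}

Parallel arcs are allowed here, and $G$ may be disconnected. If $G$ itself is $\lambda$-edge-connected, then $\tau\geq\lambda$ and we may take $k=1$. This gives an approximate form of the conjecture in~\cite{CEKSS}, under a stronger connectivity hypothesis.

\begin{corollary}\label{cor:connected}
If the edge-connectivity of $G$ is at least $2\cdot10^6\varepsilon^{-7}L^3$, then $\nu\geq(1-\varepsilon)\tau$.
\end{corollary}

We do not settle Woodall's conjecture. Our results are asymptotic, and they say nothing when $\tau$ is bounded.

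The proof assigns random costs over a wide exponential range, and then repeatedly removes a cheapest dijoin. Linear programming duality shows that each new dijoin is cheap compared to what has been removed so far. This is modelled on multiplicative-weights algorithms for fractional packing~\cite{PST}. There, the cost of an arc rises as it is reused, whereas here every arc is used only once. For the analysis to go through, the dicuts must be few in a suitable sense. We arrange this beforehand by joining arcs into walks, in the spirit of splitting-off and of the tight-dicut reductions in~\cite{Schrijver82}. Asymptotically optimal bounds are known for the related problem of covering by common independent sets of two matroids, when the optimum is large~\cite{AMPSZ}. They do not yield dijoins, which correspond to common \emph{bases}.

Section~\ref{sec:prelim} collects the tools we need. Theorems~\ref{thm:blocks} and~\ref{thm:simple} are proved in Sections~\ref{sec:blocks} and~\ref{sec:simple}. Section~\ref{sec:many} shows where the argument stops, and states a conjecture.

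\section{Preliminaries}\label{sec:prelim}

We write $\chi_S$ for the indicator function of a set $S$, and $[\,\cdot\,]$ for the indicator of a statement. For $x\in\mathbb{R}^E$ and $F\subseteq E$, put $x(F)\coloneqq\sum_{e\in F}x_e$, $\|x\|\coloneqq\sum_e|x_e|$ and $\|x\|_+\coloneqq\sum_e\max\{x_e,0\}$.

\paragraph{Submodular flows.}
Let $\cC$ be the family of shores of $D$. If $U,W\in\cC$ satisfy $U\cap W\neq\emptyset$ and $U\cup W\neq V$, then $U\cap W$ and $U\cup W$ are shores; that is, $\cC$ is a crossing family. A family of subsets of $V$ is \emph{cross-free} if any two of its members are nested, are disjoint, or have union $V$.

Let $(V,E)$ be any digraph on $V$, in which $e\in E$ goes from $s(e)$ to $t(e)$. For $S\subseteq V$, define $a^S\in\{0,\pm1\}^E$ by
\[
a^S_e\coloneqq\chi_S(s(e))-\chi_S(t(e)).
\]

\begin{theorem}[Edmonds and Giles~\cite{EG}; see \cite{SchrijverBook}, Chapter 60]\label{thm:EG}
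Let $c\in\mathbb{R}^E_{\geq0}$. If the program on the left is feasible, then
\[
\min\big\{c^\top z: z\geq0,\ (a^U)^\top z\geq1\ \forall U\in\cC\big\}
=\max\Big\{\sum_{U\in\cC}y_U: y\geq0,\ \sum_{U\in\cC}y_Ua^U\leq c\Big\}.
\]
The minimum is attained by an integral $z$, and the maximum by a $y$ with cross-free support.
\end{theorem}

\paragraph{Cross-free families.}
Every cross-free family $\cF$ has a tree representation~\cite{EG}. This is a directed tree whose arcs are the members of $\cF$, together with a map $\varphi$ from $V$ to its nodes, such that $v\in S$ if and only if $\varphi(v)$ lies on the tail side of the arc $S$. We use it to write a combination of the vectors $a^S$ without cancellation. For a family $\cF'$, put $a^{\cF'}\coloneqq\sum_{S\in\cF'}a^S$.

\begin{lemma}\label{lem:layers}
Let $\cF$ be cross-free, let $y_S>0$ for $S\in\cF$, and let $\ell\coloneqq\sum_{S}y_Sa^S$. There are intervals $I_S\subseteq\mathbb{R}$ of length $y_S$ such that the families $\cF_\theta\coloneqq\{S\in\cF:\theta\in I_S\}$ satisfy
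\[
a^{\cF_\theta}\in\{0,\pm1\}^E\ \text{ for all }\theta,\qquad
\ell=\int a^{\cF_\theta}\,d\theta,\qquad
\|\ell\|=\int\|a^{\cF_\theta}\|\,d\theta .
\]
\end{lemma}

\begin{proof}
Give the nodes of the tree heights $p$ so that the tail of each arc $S$ is higher than its head by $y_S$. Let $I_S\coloneqq[p(\text{head}),p(\text{tail}))$. The formula for $\ell$ is immediate. Telescoping along the tree path from $\varphi(s(e))$ to $\varphi(t(e))$ gives
\[
a^{\cF_\theta}_e=[\,p(\varphi(s(e)))>\theta\,]-[\,p(\varphi(t(e)))>\theta\,].
\]
This lies in $\{0,\pm1\}$, and for a fixed $e$ it does not take both signs.
\end{proof}

\paragraph{Counting cuts.}
For every integer $j\geq1$, a $\lambda$-edge-connected multigraph on at most $n$ vertices has at most $n^{2j}$ cuts of size at most $j\lambda$~\cite{KS}. Put $\gamma\coloneqq6\ln n/\lambda$. Grouping the cuts by size, and using $n\geq2$, we find that every $\lambda$-block $P$ satisfies
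\begin{equation}\label{eq:karger}
\sum_{X\subseteq P}\exp\big(-\gamma|\delta_{G[P]}(X)|\big)\leq2+2\sum_{j\geq1}n^{2(j+1)}n^{-6j}\leq4 .
\end{equation}

\paragraph{Random signs.}
Throughout, $\sigma$ is uniformly distributed on $\{\pm1\}^E$. For $a\in\{0,\pm1\}^E$ and $\eta>0$, we have $\Ex\exp(\eta\,\sigma^\top a)\leq\exp(\eta^2\|a\|/2)$. By Markov's inequality,
\begin{equation}\label{eq:tail}
\Pr\Big(\sigma^\top a>\frac{\eta}{2}\|a\|+\frac{h}{\eta}\Big)\leq \exp(-h)\qquad\text{for all }h\geq0 .
\end{equation}
We also need a standard form of the Ledoux--Talagrand contraction principle (see~\cite{LT}, Chapter 4), and we recall its proof.

\begin{lemma}\label{lem:contraction}
Let $\cL\subseteq\mathbb{R}^E$ be nonempty and bounded, let $F\colon\cL\to\mathbb{R}$ be bounded, and let $\psi_e\colon\mathbb{R}\to\mathbb{R}$ be $\beta$-Lipschitz for each $e\in E$. Then
\[
\Ex\sup_{\ell\in\cL}\Big(F(\ell)+\sum_e\sigma_e\psi_e(\ell_e)\Big)\leq\Ex\sup_{\ell\in\cL}\big(F(\ell)+\beta\,\sigma^\top\ell\big).
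\]
\end{lemma}

\begin{proof}
We replace $\psi_e(\ell_e)$ by $\beta\ell_e$ for one $e$ at a time. Fix the other signs, and let $R(\ell)$ collect all the other terms. The average over $\sigma_e$ is
\[
\tfrac12\sup_{\ell,\ell'}\big(R(\ell)+R(\ell')+\psi_e(\ell_e)-\psi_e(\ell'_e)\big)
\leq\tfrac12\sup_{\ell,\ell'}\big(R(\ell)+R(\ell')+\beta|\ell_e-\ell'_e|\big).
\]
By the symmetry between $\ell$ and $\ell'$, the absolute value can be dropped. The right-hand side is then the average after the replacement.
\end{proof}

\section{Proof of Theorem~\ref{thm:blocks}}\label{sec:blocks}

Let $T\coloneqq P_1\cup\dots\cup P_k$, and call its vertices \emph{terminals}. We say that $u$ \emph{reaches} $v$ if $D$ has a directed path, possibly trivial, from $u$ to $v$. Since $T$ meets every end component, every vertex reaches a terminal and is reached by a terminal. In particular, every shore contains a terminal and misses a terminal.

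The proof has three steps. The first joins arcs into walks so that, in effect, only the trace of a shore on $T$ matters. The second chooses costs for the walks. The third finds the dijoins greedily.

\subsection{Joining arcs into walks}

A \emph{walk} may traverse any arc of $D$ backwards, and any arc of $A_1$ forwards. A \emph{linkage} is a finite collection $E$ of walks in which each arc of $A_1$ is traversed forwards at most once in total. We view $E$ as a digraph on $V$, with $s(e)$ and $t(e)$ the first and last vertex of the walk $e$.

If $U$ is a shore and $a^U_e=1$, then $e$ steps out of $U$ at some point. As no arc enters $U$, this step traverses an arc of $\delta^+(U)\cap A_1$ forwards. We obtain the following.

\begin{lemma}\label{lem:lift}
Let $F_1,\dots,F_r$ be disjoint subsets of a linkage. Suppose that for every $i$ and every shore $U$, some $e\in F_i$ has $a^U_e=1$. Then $\nu\geq r$.\qed
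\end{lemma}

Let $E_0$ consist of the arcs of $A_1$ with both ends in the same block $P_i$, each regarded as a walk of length one. Choose a linkage $E=E_0\cup E_1$, with $|E_1|$ as small as possible, such that
\begin{equation}\label{eq:level}
a^U(E)\geq\tau\qquad\text{for every shore }U.
\end{equation}
The linkage $A_1$ is a candidate, so $E$ exists and $m\coloneqq|E|\leq|A_1|$. Let $b_v$ be the number of walks of $E$ that start at $v$ minus the number that end at $v$. Then $a^S(E)=b(S)$ for all $S\subseteq V$. A shore $W$ is \emph{tight} if $b(W)=\tau$.

\begin{lemma}\label{lem:tight}
Let $e,f\in E_1$, possibly with $e=f$. If $s(f)$ reaches $t(e)$, then some tight shore contains $s(f)$ but not $t(e)$.
\end{lemma}

\begin{proof}
If $e=f$, delete $e$. Otherwise replace $e$ and $f$ by one walk, which follows $e$, goes backwards along a directed path from $t(e)$ to $s(f)$, and then follows $f$. In both cases we obtain a linkage with a smaller $E_1$, in which $a^U(E)$ has decreased by $\chi_U(s(f))-\chi_U(t(e))$. By minimality, \eqref{eq:level} now fails for some shore, and this shore is as required.
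\end{proof}

In particular, no vertex is both the start of a walk in $E_1$ and the end of one. The walks in $E_0$ have both ends in $T$. Hence, for $v\notin T$,
\begin{equation}\label{eq:signs}
b_v>0\text{ if and only if a walk starts at }v,\qquad b_v<0\text{ if and only if a walk ends at }v.
\end{equation}

For a shore $U$, let $U^-$ be the set of vertices that reach a vertex of $U\cap T$, and let $U^+$ be the set of vertices that are reached by no vertex of $T\setminus U$. Then $U^-\subseteq U\subseteq U^+$, and these three sets are shores with the same terminals. Define
\[
\widetilde U\coloneqq U^-\cup\{v\in U^+:b_v<0\}.
\]
This set need not be a shore. The next lemma shows that it can nevertheless take the place of $U$.

\begin{lemma}\label{lem:reduce}
The following statements hold for every shore $U$.
\begin{enumerate}[(i)]
\item $\widetilde U$ is determined by $U\cap T$, and $\widetilde U\cap T=U\cap T$.
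\item $a^{\widetilde U}\leq a^U$.
\item $a^{\widetilde U}(E)\geq\tau$.
\end{enumerate}
Moreover, the map $U\mapsto\widetilde U$ takes cross-free families to cross-free families.
\end{lemma}

\begin{proof}
Part (i) is clear. By (i) and \eqref{eq:signs}, a walk that starts in $\widetilde U$ starts in $U$, and a walk that ends in $U$ ends in $\widetilde U$. This proves (ii).

For (iii), call $(X,Y)$ a \emph{pair} if $X\subseteq Y$ are shores with $X\cap T=Y\cap T$, and put
\[
f(X,Y)\coloneqq\sum_{v\in X}\max\{b_v,0\}+\sum_{v\in Y}\min\{b_v,0\}.
\]
Since $b(\widetilde U)=f(U^-,U^+)$, it suffices to show that $f(X,Y)\geq\tau$ for every pair. We use induction on $|Y\setminus X|$.

Suppose first that no $u\in Y\setminus X$ with $b_u>0$ reaches a $v\in Y\setminus X$ with $b_v<0$. Let $S$ be the union of $X$ and the set of vertices that reach some $v\in Y\setminus X$ with $b_v<0$. No arc enters $S$ and $X\subseteq S\subseteq Y$, so $S$ is a shore. It contains all vertices of $Y\setminus X$ where $b$ is negative, and none where $b$ is positive. Thus $f(X,Y)=b(S)\geq\tau$.

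Now suppose that such a vertex $u$ reaches such a vertex $v$. Neither is a terminal. By \eqref{eq:signs} and Lemma~\ref{lem:tight}, there is a tight shore $W$ with $u\in W$ and $v\notin W$. A terminal that reaches $u$ lies in $Y\cap W$, and therefore in $X\cap W$. A terminal reached by $v$ lies outside $X\cup W$, and therefore outside $Y\cup W$. It follows that $(X\cap W,Y\cap W)$ and $(X\cup W,Y\cup W)$ are pairs. Their differences are $(Y\setminus X)\cap W$, which misses $v$, and $(Y\setminus X)\setminus W$, which misses $u$. By induction,
\[
f(X,Y)=f(X\cap W,Y\cap W)+f(X\cup W,Y\cup W)-b(W)\geq\tau+\tau-\tau=\tau .
\]

For the last assertion, let $U$ and $W$ be shores. If $U\subseteq W$, then $\widetilde U\subseteq\widetilde W$. If $U\cap W=\emptyset$, then $U^+\cap W^+=\emptyset$, because every vertex is reached by a terminal. If $U\cup W=V$, then $U^-\cup W^-=V$, because every vertex reaches a terminal. As $U^-\subseteq\widetilde U\subseteq U^+$, and likewise for $W$, the assertion follows.
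\end{proof}

\subsection{Choosing the costs}

Set
\[
\delta\coloneqq\frac{\varepsilon}{3},\qquad
\Lambda\coloneqq\frac{2L}{\delta},\qquad
M\coloneqq \exp(\Lambda),\qquad
\eta\coloneqq\frac{\delta^2}{2\Lambda},\qquad
h_0\coloneqq k\ln4+\ln\frac{4M}{\delta}.
\]
Since $L\geq1$, we have $h_0\leq12(k+L/\varepsilon)$. Also $\gamma\leq6L/\lambda$ and $\eta^2=\varepsilon^6/(11664L^2)$. The hypotheses on $\lambda$ and $\tau$ therefore give
\begin{equation}\label{eq:param}
\frac{h_0}{\tau}+\gamma\leq\frac{18\,\varepsilon^6}{10^6L^2}\leq\eta^2 .
\end{equation}

Let $\cS\coloneqq\{\widetilde U:U\in\cC\}$, and put $h(S)\coloneqq h_0+\gamma\,a^S(E_0)$ for $S\in\cS$. Each $S\in\cS$ agrees with a shore on $T$, so no arc of $E_0$ enters it. Hence $a^S(E_0)=\sum_i|\delta_{G[P_i]}(S\cap P_i)|$. As $S$ is determined by $S\cap T$, inequality \eqref{eq:karger} yields
\begin{equation}\label{eq:count}
\sum_{S\in\cS}\exp(-h(S))\leq4^k\exp(-h_0)=\frac{\delta}{4M}.
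\end{equation}

Let $\cL$ be the set of vectors $\ell=\sum_{S\in\cS}y_Sa^S$ such that $y\geq0$ has cross-free support and $\ell_e\leq M$ for all $e\in E$. For such $\ell$ and $y$, Lemma~\ref{lem:reduce}(iii) gives $\ell(E)\geq\tau\sum_Sy_S\geq0$. Consequently,
\begin{equation}\label{eq:norms}
\tau\sum_Sy_S\leq\|\ell\|_+\qquad\text{and}\qquad\|\ell\|\leq2\|\ell\|_+\leq2mM .
\end{equation}
Together with \eqref{eq:param}, this implies
\begin{equation}\label{eq:entropy}
\sum_Sy_Sh(S)=h_0\sum_Sy_S+\gamma\,\ell(E_0)\leq\eta^2\|\ell\|_+ .
\end{equation}

\begin{lemma}\label{lem:signs}
$\displaystyle\Ex\sup_{\ell\in\cL}\big(\sigma^\top\ell-2\eta\|\ell\|_+\big)\leq\delta m$.
\end{lemma}

\begin{proof}
Call $\sigma$ \emph{good} if every $\cF\subseteq\cS$ with $a^\cF\in\{0,\pm1\}^E$ satisfies
\[
\sigma^\top a^\cF\leq\frac\eta2\|a^\cF\|+\frac1\eta\sum_{S\in\cF}h(S).
\]
This always holds for $\cF=\emptyset$. By \eqref{eq:tail} and \eqref{eq:count}, the probability that $\sigma$ is not good is at most
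\[
\prod_{S\in\cS}\big(1+\exp(-h(S))\big)-1\leq\exp\Big(\frac{\delta}{4M}\Big)-1\leq\frac{\delta}{2M}.
\]
Let $\sigma$ be good and let $\ell\in\cL$. Integrate the defining inequality over the families $\cF_\theta$ of Lemma~\ref{lem:layers}. Using \eqref{eq:norms} and \eqref{eq:entropy}, we get
\[
\sigma^\top\ell\leq\frac\eta2\|\ell\|+\frac1\eta\sum_Sy_Sh(S)\leq2\eta\|\ell\|_+ .
\]
So the supremum is at most $0$ when $\sigma$ is good. It is always at most $2mM$, by \eqref{eq:norms}, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:costs}
There is a vector $c\in[1,M]^E$ such that every $\ell\in\cL$ satisfies
\[
\sum_{e:\ \ell_e>c_e}c_e\ \geq\ \frac{1-2\delta}{\Lambda}\,\|\ell\|_+-2m .
\]
\end{lemma}

\begin{proof}
Choose the $c_e$ independently, with density $1/(\Lambda x)$ on $[1,M]$. Define
\[
g_e(x)\coloneqq\min\Big\{c_e,\ \frac{\max\{x-c_e,0\}}{\delta}\Big\}\qquad\text{and}\qquad\bar g(x)\coloneqq\Ex\, g_e(x).
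\]
The function $g_e$ is nonnegative, nondecreasing and $(1/\delta)$-Lipschitz, and $g_e(x)\leq c_e[x>c_e]$. Moreover, $g_e(x)=c_e$ whenever $c_e\leq x/(1+\delta)$. Integrating against the density gives
\begin{equation}\label{eq:mean}
\bar g(x)\geq\frac1\Lambda\Big(\frac{\max\{x,0\}}{1+\delta}-1\Big)\geq\frac{1-\delta}{\Lambda}\max\{x,0\}-1\qquad\text{for all }x\leq M .
\end{equation}
Consider the random variable
\[
Z\coloneqq\sup_{\ell\in\cL}\Big(\sum_e\big(\bar g(\ell_e)-g_e(\ell_e)\big)-\frac{2\eta}{\delta}\|\ell\|_+\Big).
\]
Let $c'$ be an independent copy of $c$, with corresponding functions $g'_e$. By Jensen's inequality, replacing $\bar g(\ell_e)$ by $g'_e(\ell_e)$ does not decrease the expectation. Exchanging $c_e$ with $c'_e$, for any set of walks $e$, preserves the joint distribution. Hence
\[
\Ex Z\leq\Ex\sup_{\ell\in\cL}\Big(\sum_e\sigma_e\,(g'_e-g_e)(\ell_e)-\frac{2\eta}{\delta}\|\ell\|_+\Big).
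\]
A difference of two nondecreasing $(1/\delta)$-Lipschitz functions is $(1/\delta)$-Lipschitz. Apply Lemma~\ref{lem:contraction} for fixed $c$ and $c'$, and then Lemma~\ref{lem:signs}, to obtain
\[
\Ex Z\leq\frac1\delta\,\Ex\sup_{\ell\in\cL}\big(\sigma^\top\ell-2\eta\|\ell\|_+\big)\leq m .
\]
Fix $c$ with $Z\leq m$. As $2\eta/\delta=\delta/\Lambda$, inequality \eqref{eq:mean} shows that every $\ell\in\cL$ satisfies
\[
\sum_{e:\ \ell_e>c_e}c_e\geq\sum_eg_e(\ell_e)\geq\sum_e\bar g(\ell_e)-\frac{\delta}{\Lambda}\|\ell\|_+-m\geq\frac{1-2\delta}{\Lambda}\|\ell\|_+-2m. \qedhere
\]
\end{proof}

\subsection{The greedy packing}

Fix $c$ as in Lemma~\ref{lem:costs}, and let $Y_0\coloneqq\emptyset$. For $i=1,2,\dots$, give cost $M$ to the walks in $Y_{i-1}$, and cost $c_e$ to every other walk $e$. With these costs, let $z^i$ be an integral optimum of the minimization problem in Theorem~\ref{thm:EG}, and let $v_i$ be its value. The problem is feasible by \eqref{eq:level}. Let $F_i$ be the support of $z^i$, and put
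\[
Y_i\coloneqq Y_{i-1}\cup F_i,\qquad\Phi_i\coloneqq c(Y_i)+2m,\qquad\rho\coloneqq\frac{\Lambda}{(1-2\delta)\tau}.
\]
Here $\Phi_0=2m$, and $\rho\leq1$ by the hypothesis on $\tau$.

We claim that $v_i\leq\rho\,\Phi_{i-1}$. Take an optimal dual solution $y$ with cross-free support, and put $\ell\coloneqq\sum_Uy_Ua^{\widetilde U}$. By Lemma~\ref{lem:reduce}(ii) and dual feasibility, each $\ell_e$ is at most the current cost of $e$. Hence $\ell_e\leq M$ for all $e$, and $\ell_e>c_e$ is possible only for $e\in Y_{i-1}$. The last assertion of Lemma~\ref{lem:reduce} shows that $\ell\in\cL$, and then $\|\ell\|_+\geq\tau\sum_Uy_U=\tau v_i$ by \eqref{eq:norms}. Lemma~\ref{lem:costs} now gives
\[
c(Y_{i-1})\geq\frac{1-2\delta}{\Lambda}\,\tau v_i-2m,
\]
which is the claim.

Since $z^i$ is integral, $\Phi_i\leq\Phi_{i-1}+v_i\leq(1+\rho)\Phi_{i-1}$. Let $r\coloneqq\lfloor(1-3\delta)\tau\rfloor+1$. For $i\leq r$, we have $\rho(i-1)\leq(1-\delta)\Lambda$, and so
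\[
v_i\leq\Phi_{i-1}\leq2m\exp\big((1-\delta)\Lambda\big)=\frac{2m}{(n+|A_1|)^2}\,M<M .
\]
Thus $z^i$ uses no walk of cost $M$, and $F_1,\dots,F_r$ are disjoint. For every shore $U$ we have $(a^U)^\top z^i\geq1$, so some $e\in F_i$ has $a^U_e=1$. By Lemma~\ref{lem:lift}, $\nu\geq r\geq(1-\varepsilon)\tau$.\qed

\section{Proof of Theorem~\ref{thm:simple}}\label{sec:simple}

We may delete loops. As $(D,w)$ is simple, we then have $L\leq2\ln n$ and $\tau\leq n^2$. Put $\lambda\coloneqq\lceil10^6\varepsilon^{-6}L^3\rceil$. We find a small family of $\lambda$-blocks meeting all end components, and apply Theorem~\ref{thm:blocks}.

\begin{enumerate}
\item We use the standard decomposition into highly connected pieces (compare~\cite{BK}). Start with the partition $\{V\}$. As long as some part $P$ is not a $\lambda$-block, split it along a cut of $G[P]$ with fewer than $\lambda$ edges. After fewer than $n$ splits, all parts are $\lambda$-blocks. Call an arc of $A_1$ \emph{outer} if its ends lie in different parts. There are at most $\lambda n$ outer arcs.

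\item Fix $q>0$, and select every part with at least $q$ vertices. There are at most $n/q$ such parts. From each end component that meets none of them, select one vertex as an additional block.

Let $Q$ be an end component of this last kind. The arcs with exactly one end in $Q$ form a dicut, so at least $\tau$ of them lie in $A_1$. Each arc is counted in this way for at most two end components. Hence there are at most $4\lambda n/\tau$ choices of $Q$ for which at least $\tau/2$ of these arcs are outer.

For any other $Q$, more than $\tau/2$ of these arcs lie inside parts with fewer than $q$ vertices. They all leave $Q$ or all enter $Q$, so by simplicity each vertex of $Q$ is incident with fewer than $q$ of them. Thus $|Q|>\tau/(2q)$, and there are at most $2qn/\tau$ such components.

\item Let $k$ be the number of selected blocks. If $D$ is acyclic, take $q\coloneqq\tau/2$. Then $|Q|>\tau/(2q)=1$ is impossible, and $k\leq6\lambda n/\tau$. In general, take $q\coloneqq\sqrt\tau$, which gives $k\leq4\lambda n/\tau+3n/\sqrt\tau$.
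\end{enumerate}

It remains to check that $\tau\geq10^6\varepsilon^{-6}L^2(k+L/\varepsilon)$. All implied constants below are absolute. For both values of $\alpha$, the hypothesis on $\tau$ gives
\[
\varepsilon^{-6}L^2\cdot\frac{\lambda n}{\tau}=O\Big(\frac{\varepsilon^{-12}\,n\ln^5n}{\tau}\Big)=O(\tau/K^2).
\]
For $\alpha=2/3$, it also gives $\varepsilon^{-6}L^2\cdot n/\sqrt\tau=O(\tau/K^{3/2})$. Finally, the hypothesis and $\tau\leq n^2$ imply $1/\varepsilon=O(n^{1/4})$, so
\[
\varepsilon^{-7}L^3=O(\varepsilon^{-6}n^{1/4}\ln^3n)=O(\tau/K).
\]
For $K$ large enough, Theorem~\ref{thm:blocks} applies and yields $\nu\geq(1-\varepsilon)\tau$.\qed

\section{The case of many blocks}\label{sec:many}

The number of blocks enters the proof of Theorem~\ref{thm:blocks} only through the factor $4^k$ in \eqref{eq:count}. Once $k$ is as large as $\tau$, the conclusion of Lemma~\ref{lem:signs} can fail, as the following example shows.

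Take sources $s,s_1,\dots,s_\tau$ and sinks $t,t_1,\dots,t_\tau$. For each $i$, add the arcs $(s,t_i)$ and $(s_i,t)$, and $\tau-1$ parallel arcs $(s_i,t_i)$, all of weight $1$. The minimum weight of a dicut is $\tau$. With the blocks $\{s\}$, $\{t\}$ and $\{s_i,t_i\}$ for $1\leq i\leq\tau$, the linkage $A_1$ is already minimum, because every vertex is incident with exactly $\tau$ arcs. Every choice of one of $(s,t_i)$ and $(s_i,t)$, for each $i$, is a dicut. So the largest signed sum among these $2^\tau$ dicuts has expectation $\tau/2$, rather than $o(\tau)$. Subdividing the parallel arcs gives a simple acyclic digraph on $\Theta(\tau^2)$ vertices, which indicates why the argument stops near $\tau=\sqrt n$.

This example is an obstacle to the method only: it is a connected $\tau$-regular bipartite graph, and its perfect matchings are dijoins. To go further, one would like to let walks pass through the blocks, at the price of a few arcs at each source and sink. We have not been able to control the accumulated loss. We nevertheless expect that the restrictions on $n$ and $k$ can be removed.

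\begin{conjecture}
For every $\varepsilon>0$ there is a $\tau_0$ such that every weighted digraph with $\tau\geq\tau_0$ satisfies $\nu\geq(1-\varepsilon)\tau$.
\end{conjecture}

\end{document}
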